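\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfD}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfU}{\mathsf U}
\newcommand{\sfV}{\mathsf V}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Global convergence of the abelian Higgs flow]{Global convergence of the self-dual abelian Higgs gradient flow in the energy space}
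\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the self-dual abelian Higgs gradient flow on $\R^2$ in temporal gauge carries every finite-energy configuration to a minimiser $(A^\infty,\phi^\infty)$ of the same degree, with exponential convergence in $H^1\times H^1$. This removes the smallness hypothesis from a theorem of Zhao \cite{Zhao} and settles a question raised there. The rate is the bottom of the spectrum of $-\Delta+|\phi^\infty|^2$. It sets in after a time at most $e^{CR}$, where $R$ is the radius of a disc containing the bulk of the initial energy. If the energy exceeds its minimum by at most $\epsilon_*<2\pi$, the waiting time is bounded independently of $R$, and quantitative stability of the energy follows in the same range. We show by example that the rate, the exponential growth of the waiting time, and the threshold $2\pi$ are optimal.
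\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi:\R^2\to\mathbb C$ be a scalar field and $A=A_j\,dx^j$ a real connection $1$-form, with covariant derivative $\bfD_j=\partial_j-iA_j$ and curvature $F_{jk}=\partial_jA_k-\partial_kA_j$. The \emph{self-dual abelian Higgs energy} is
\[
\cE[A,\phi]:=\tfrac12\int_{\R^2}|\bfD_1\phi|^2+|\bfD_2\phi|^2+|F_{12}|^2+\tfrac14(1-|\phi|^2)^2\,dx.
\]
As in \cite{Zhao}, a \emph{finite-energy configuration} is a pair $(A,\phi)\in H^1_{\mathrm{loc}}$ with $\cE[A,\phi]<\infty$ and $A\in L^p(\R^2)$ for some $2<p<\infty$. Its \emph{topological degree}
\[
\deg[A,\phi]:=\tfrac1{2\pi}\int_{\R^2}\omega\,dx,\qquad
\omega:=(1-|\phi|^2)F_{12}+2\Im(\overline{\bfD_1\phi}\,\bfD_2\phi),
\]
is an integer \cite{CJ}, and configurations of degree $N$ obey the Bogomol'nyi bound $\cE\geq\pi|N|$ \cite{Bog}. Equality holds exactly on the set $\cM^N$ of critical points of degree $N$, which are called \emph{vortices} \cite{JT,Taubes}. We do not identify gauge-equivalent elements of $\cM^N$.

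We study the \emph{self-dual abelian Higgs gradient flow}
\begin{equation}\label{eq:AHG}\tag{AHG}
\begin{split}
\bfD_t\phi&=\bfD^j\bfD_j\phi+\tfrac12(1-|\phi|^2)\phi,\\
F_{tj}&=\Im(\overline\phi\,\bfD_j\phi)+\partial^\ell F_{\ell j},
\end{split}
\end{equation}
in the \emph{temporal gauge} $A_t=0$. Zhao \cite{Zhao} constructed a global solution for each finite-energy initial configuration $(A^\ini,\phi^\ini)$; we call it the \emph{flow} of $(A^\ini,\phi^\ini)$. He proved that the flow converges exponentially to a vortex when the \emph{excess} $\cE[A^\ini,\phi^\ini]-\pi|N|$ is small depending on $N$, and raised the question of arbitrary data.

The absence of non-minimising critical points does not answer this question. A widely separated arrangement of $|N|+k$ vortices of one sign and $k$ of the other is almost critical, with excess close to $2\pi k$. One has to exclude that the flow approaches such an arrangement while its constituents drift apart.

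To state our result, we use the gauge-invariant norm
\[
\|u\|_{H^1_A}^2:=\|u\|_{L^2}^2+\|(\nabla-iA)u\|_{L^2}^2,
\]
and attach to a vortex $(A^\infty,\phi^\infty)\in\cM^N$ the number
\[
\mu:=\inf\operatorname{spec}\bigl(-\Delta+|\phi^\infty|^2\bigr).
\]
It satisfies $c(1+|N|)^{-1}\leq\mu\leq1$ for a universal $c>0$; see Section \ref{sec:vortices}.

\begin{theorem}[Global convergence to $\cM^N$]\label{thm:main}
There are a universal constant $\eta>0$ and, for each $E>0$, a constant $C=C(E)$ with the following property. Let $(A^\ini,\phi^\ini)$ be any finite-energy configuration with energy at most $E$, let $N$ be its degree, and let $(A,\phi)$ be its flow. Then there exist $(A^\infty,\phi^\infty)\in\cM^N$ and $T\in[0,\infty)$ such that, for all $t\geq0$,
\begin{equation}\label{eq:main}
\|A(t)-A^\infty\|_{H^1}^2+\|\phi(t)-\phi^\infty\|_{H^1_{A^\infty}}^2
\leq Ce^{-2\mu(t-T)}\bigl(\cE[A^\ini,\phi^\ini]-\pi|N|\bigr).
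\end{equation}
The waiting time $T$ obeys the following bounds.
\begin{enumerate}
\item If $R\geq1$ and the initial energy outside some disc of radius $R$ is at most $\eta$, then $T\leq e^{CR}$.
\item If $\cE[A^\ini,\phi^\ini]-\pi|N|\leq\epsilon_*<2\pi$, then $T$ is bounded by a constant depending only on $E$ and $\epsilon_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every finite-energy configuration satisfies the hypothesis of (i) for some $R$. In (ii) one may take $E=\pi|N|+2\pi$, so that all constants depend only on $N$ and $\epsilon_*$.
\end{remark}

\begin{remark}
The scalar field also converges in the ordinary $H^1$-norm, at the same rate. Indeed, if $A^\ini\in L^p$ with $2<p<\infty$, then $A^\infty\in L^p$ by \eqref{eq:main}, and the H\"older, Sobolev and diamagnetic inequalities give
\begin{equation}\label{eq:ordinary}
\|u\|_{H^1}\leq C_p\bigl(1+\|A^\infty\|_{L^p}\bigr)\|u\|_{H^1_{A^\infty}}.
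\end{equation}
In case (ii) we have $\|A^\infty\|_{L^p}\leq\|A^\ini\|_{L^p}+C(N,\epsilon_*,p)$. Thus the uniform estimates of \cite[Theorem 1.1]{Zhao} hold for every $\epsilon_*<2\pi$, with exponent $\gamma=2\mu$. (The factor $\|A^\ini\|_{L^p}^2$ there is to be read as $1+\|A^\ini\|_{L^p}^2$, as in its proof.) Higher derivatives are treated at the end of Section \ref{sec:converge}.
\end{remark}

Setting $t=0$ in case (ii), we obtain a static statement.

\begin{corollary}[Stability below the pair-creation threshold]\label{cor:stability}
Let $N\in\Z$ and $\epsilon_*<2\pi$. For each finite-energy configuration $(A,\phi)$ of degree $N$ with $\cE[A,\phi]-\pi|N|\leq\epsilon_*$, there is $(A^\infty,\phi^\infty)\in\cM^N$ such that
\[
\|A-A^\infty\|_{H^1}^2+\|\phi-\phi^\infty\|_{H^1_{A^\infty}}^2\leq C(N,\epsilon_*)\bigl(\cE[A,\phi]-\pi|N|\bigr).
\]
\end{corollary}

\begin{remark}
Halavati \cite{Hal} asked whether the corresponding bound for $\|\nabla\phi-\nabla\phi^\infty\|_{L^2}^2$ fails along some minimising sequence. Zhao showed that it cannot fail when the potentials are bounded in $L^p$, and asked whether this restriction can be removed. Proposition \ref{prop:gauge} shows that it cannot be removed: such sequences exist, and are produced by oscillating gauge transformations.
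\end{remark}

A single family of examples shows that the quantitative features of Theorem \ref{thm:main} are optimal.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $N\in\Z$. For every sufficiently large $d$ there is a smooth finite-energy configuration $(A^d,\phi^d)$ of degree $N$, with excess strictly less than $2\pi$ and with energy at most $\eta$ outside a disc of radius $4d$, such that:
\begin{enumerate}
\item \textup{(Threshold.)} Every $(A^*,\phi^*)\in\cM^N$ satisfies $\|A^d-A^*\|_{L^2}^2\geq\frac\pi4\log d$.
\item \textup{(Waiting time.)} The flow of $(A^d,\phi^d)$ has excess at least $\pi$ for $0\leq t\leq e^{d/4}$. Moreover, \eqref{eq:main} forces $T\geq e^{d/4}-O_{N,C}(1)$.
\item \textup{(Rate.)} Along this flow, for some $c_d>0$ and all $t\geq1$, the left-hand side of \eqref{eq:main} is at least $c_de^{-2\mu t}$ if $N\neq0$, and at least $c_dt^{-1}e^{-2\mu t}$ if $N=0$.
\end{enumerate}
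\end{theorem}

\subsection{Previous results}

Two convergence theorems were known on $\R^2$; see \cite{Zhao2} for a recent account. Demoulini--Stuart \cite{DS} allowed large energy, but required smooth, localised data obeying pointwise constraints. Zhao \cite{Zhao} worked in the energy space, but required small excess. Our proof builds on both. The use of a Pohozaev-type (virial) identity to keep the energy localised is due to \cite{DS}. From \cite{Zhao} we take the well-posedness theory, the smoothing estimates and the coercivity lemma. The strategy of proving decay of the Bogomol'nyi tension field and then integrating in time is that of Hassell \cite{Has}, Demoulini \cite{Dem} and \cite{Zhao}. Demoulini also remarked that on a closed surface, where nothing escapes to infinity, smallness can be dropped whenever there are no non-minimising critical points.

The trace of the stress tensor, which drives the virial identity, also governs the monotonicity formula of Parise--Pigati--Stern \cite{PPS}. For our data this trace has no sign and the second moment of the energy may be infinite. The new steps are a virial estimate that survives these two defects, and a lower bound on the vortex--antivortex interaction that converts it into a bound on the annihilation time.

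Quantitative stability for small excess was proved by Halavati \cite{Hal} for $(F_{12},\phi)$ in $L^2\times L^2$, and by Zhao for $(A,\phi)$ in $H^1\times L^2$, and in $H^1\times H^1$ under an $L^p$-bound on $A$. Li--Orriols \cite{LO} use small-excess stability to control covariant $H^1$-errors. The point of Corollary \ref{cor:stability} is its optimal range of excess.

For $N\neq0$, the number $\mu$ is the squared frequency of the lowest shape mode of the vortex. Numerically, $\mu\approx0.777$ when $|N|=1$; see \cite{AGMM}. The effective dynamics of widely separated vortices was derived by Gustafson--Sigal \cite{GS}. Our examples use the same product ansatz, and we prove that they move slowly by the energy method of Bronsard--Kohn \cite{BK}.

\subsection{Outline of the article}

The conjugation $(A,\phi)\mapsto(-A,\overline\phi)$ preserves \eqref{eq:AHG} and reverses the degree, so we assume $N\geq0$ from now on.

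Section \ref{sec:prelim} states the results we quote. Section \ref{sec:self-dual} collects the identities satisfied by the self-dual and anti-self-dual tension fields, and defines $T$ as the time at which the excess becomes small. Section \ref{sec:annihilation} is the core of the article and proves the two bounds on $T$. In Section \ref{sec:converge} we construct the limit and identify the rate, completing the proof of Theorem \ref{thm:main}. Section \ref{sec:sharp} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Repeated indices are summed over $\{1,2\}$. We write
\[
F:=F_{12},\qquad W:=\tfrac12(1-|\phi|^2),\qquad J_j:=\Im(\overline\phi\,\bfD_j\phi),\qquad \bfD_\pm:=\bfD_1\pm i\bfD_2,
\]
and
\[
\sfU:=(\bfD_1\phi,\bfD_2\phi,F,W),\qquad \fe:=\tfrac12|\sfU|^2,\qquad \sfV:=(F_{t1},F_{t2},\bfD_t\phi).
\]
Thus $\fe$ is the energy density, and $\sfV=\partial_t(A,\phi)$ in temporal gauge. The commutator identity $[\bfD_a,\bfD_b]=-iF_{ab}$ gives
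\begin{equation}\label{eq:algebra}
\bfD_-\bfD_+=\bfD^j\bfD_j+F,\qquad \omega=F+\partial_1J_2-\partial_2J_1.
\end{equation}

We need the \emph{Bogomol'nyi tension fields} of both signs,
\[
\sfB_\pm:=(\sfG_\pm,\psi_\pm),\qquad \sfG_\pm:=W\mp F,\qquad \psi_\pm:=\bfD_\pm\phi.
\]
Expanding the squares,
\begin{equation}\label{eq:bog}
|\sfB_\pm|^2=2\fe\mp\omega,\qquad \tfrac12\|\sfB_\pm\|_{L^2}^2=\cE[A,\phi]\mp\pi\deg[A,\phi].
\end{equation}
In particular $|\sfB_\pm|^2\leq4\fe$ and $\frac12|\sfB_+|^2\geq-\omega$.

The symbol $\sfD$ acts as $\nabla$ on real components and as $\bfD$ on complex ones, and $\sfD^{(n)}$ denotes $n$ such derivatives. We use the diamagnetic inequality $|\nabla|f||\leq|\sfD f|$ freely. Throughout, $E$ is an upper bound for the energy. Constants, including those implicit in $\lesssim$, may depend on $E$ unless they are called universal.

\subsection{Vortices}\label{sec:vortices}

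The following facts are found in \cite[Chapter III]{JT} and \cite{Taubes}.

\begin{theorem}[Classification of critical points]\label{thm:JT}
Let $(A,\phi)$ be a smooth critical point with $\cE[A,\phi]<\infty$. Then $\sfB_+\equiv0$ or $\sfB_-\equiv0$. The degree is an integer and equals $\frac1{2\pi}\int F\,dx$. We have $|\phi|\equiv1$ if the degree is zero, and $|\phi|<1$ otherwise. Moreover $|\sfU(x)|\leq Ce^{-|x|/2}$, with $C$ depending on the solution. In each degree there is a smooth radially symmetric vortex, and it satisfies $|A(x)|\leq C(1+|x|)^{-1}$.
\end{theorem}

By elliptic regularity in Coulomb gauge, a finite-energy configuration which is critical, or which satisfies $\sfB_+=0$, is gauge-equivalent to a smooth critical point. In particular, elements of $\cM^N$ with $N\geq0$ satisfy $|\phi|\leq1$ and $0\leq F=W\leq\frac12$.

\begin{lemma}[Coercivity, \cite{Zhao}]\label{lem:coercive}
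There is a universal $c_0\in(0,\frac12]$ such that, if $\cE[A,\phi]\leq E$ and $\kappa:=c_0(1+E)^{-1}$, then
\[
\|\nabla f\|_{L^2}^2+\|\phi f\|_{L^2}^2\geq\kappa\|f\|_{L^2}^2\qquad\text{for all }f\in H^1(\R^2).
\]
\end{lemma}

\begin{proof}
Since $1=|\phi|^2+2W$, the Gagliardo--Nirenberg inequality gives
\[
\|f\|_{L^2}^2\leq\|\phi f\|_{L^2}^2+2\|W\|_{L^2}\|f\|_{L^4}^2\leq\|\phi f\|_{L^2}^2+CE^{\frac12}\|f\|_{L^2}\|\nabla f\|_{L^2}
\]
with $C$ universal. Young's inequality concludes the proof.
\end{proof}

For a vortex this yields $\mu\geq c_0(1+\pi|N|)^{-1}$, while $|\phi^\infty|\leq1$ yields $\mu\leq1$.

\subsection{Well-posedness and smoothing}

We quote the following from \cite[Sections 3 and 5, and Appendix A]{Zhao}. No smallness is assumed in these parts of that article.

\begin{proposition}[Basic properties of the flow]\label{prop:flow}
Let $(A^\ini,\phi^\ini)$ be a finite-energy configuration with energy at most $E$. Its flow exists for all $t\geq0$, has constant degree, and satisfies $\sfU\in C([0,\infty);L^2)$ and
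\begin{equation}\label{eq:energy}
\cE[A(t),\phi(t)]+\int_0^t\|\sfV(s)\|_{L^2}^2\,ds=\cE[A^\ini,\phi^\ini].
\end{equation}
For $s\geq0$, $0<\tau\leq1$, $n\geq0$ and $2\leq p\leq\infty$,
\begin{align}
\|\sfD^{(n)}\sfU(s+\tau)\|_{L^p}&\lesssim_n\tau^{\frac1p-\frac{n+1}2},\label{eq:smooth-U}\\
\|\sfD^{(n)}\sfB_+(s+\tau)\|_{L^p}&\lesssim_n\tau^{\frac1p-\frac{n+1}2}\|\sfB_+(s)\|_{L^2}.\label{eq:smooth-B}
\end{align}
\end{proposition}

In \cite{Zhao} the smoothing estimates are stated for $\tau\leq t_*\sim(1+E)^{-2}$. For $t_*<\tau\leq1$, one applies them from time $s+\tau-t_*$ and uses that $\|\sfB_+\|_{L^2}$ is non-increasing, by \eqref{eq:bog} and \eqref{eq:energy}. These estimates show that the flow is smooth for $t>0$ after a time-independent gauge transformation, and they justify the integrations by parts below. Since $|\phi|^2=1-2W$, they also give
\begin{equation}\label{eq:phi-infty}
\|\phi(s+\tau)\|_{L^\infty}\lesssim\tau^{-\frac14}\qquad(s\geq0,\ 0<\tau\leq1).
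\end{equation}

\section{Self-dual structure}\label{sec:self-dual}

In Sections \ref{sec:self-dual}--\ref{sec:converge}, $(A,\phi)$ is a flow with energy at most $E$ and degree $N\geq0$.

\subsection{Tension fields}

By \cite[Section 4]{Zhao}, the equation \eqref{eq:AHG} can be written as
\begin{equation}\label{eq:SD}
\bfD_t\phi=\bfD_-\psi_++\sfG_+\phi,\qquad F_{t1}+iF_{t2}=-i(\partial_1+i\partial_2)\sfG_+-i\overline\phi\,\psi_+,
\end{equation}
and the tension fields solve
\begin{align}
(\partial_t-\Delta+|\phi|^2)\sfG_\pm&=|\psi_\pm|^2,\label{eq:G}\\
\bigl(\bfD_t-\bfD^j\bfD_j+\tfrac12(1+|\phi|^2)\bigr)\psi_\pm&=2\sfG_\pm\psi_\pm.\label{eq:psi}
\end{align}
The upper sign is derived there. The lower sign follows by conjugation, which replaces $(\sfG_+,\psi_+)$ by $(\sfG_-,\overline{\psi_-})$. Pairing these equations with $\sfB_\pm$ gives
\begin{equation}\label{eq:bochner}
(\partial_t-\Delta)\tfrac12|\sfB_\pm|^2+|\sfD\sfB_\pm|^2+|\phi|^2\sfG_\pm^2+\tfrac12(1+|\phi|^2)|\psi_\pm|^2=3\sfG_\pm|\psi_\pm|^2.
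\end{equation}

Denote the excess at time $t$ by
\[
\cD(t):=\cE[A(t),\phi(t)]-\pi N=\tfrac12\|\sfB_+(t)\|_{L^2}^2.
\]
Integrating \eqref{eq:bochner}, and using \eqref{eq:energy} and Lemma \ref{lem:coercive}, we find for $t>0$ that
\begin{equation}\label{eq:dissipation}
\begin{split}
-\cD'=\|\sfV\|_{L^2}^2
&=\int|\sfD\sfB_+|^2+|\phi|^2\sfG_+^2+\tfrac12(1+|\phi|^2)|\psi_+|^2-3\sfG_+|\psi_+|^2\,dx\\
&\geq2\bigl(\kappa-3\|\sfG_+\|_{L^\infty}\bigr)\cD.
\end{split}
\end{equation}
By \eqref{eq:smooth-B} with $\tau=1$, we can fix $\epsilon=\epsilon(E)\in(0,1)$ such that $\cD(s)\leq\epsilon$ implies $3\|\sfG_+(s+1)\|_{L^\infty}\leq\kappa/2$. We define the \emph{waiting time}
\begin{equation}\label{eq:T}
T:=\inf\{t\geq0:\cD(t)\leq\epsilon\}\in[0,\infty].
\end{equation}
If $T<\infty$, then $\cD'\leq-\kappa\cD$ on $[T+1,\infty)$. As $\cD$ is non-increasing, this gives
\begin{equation}\label{eq:rough-decay}
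\cD(t)\lesssim e^{-\kappa(t-T)}\cD(0)\qquad\text{for }t\geq T.
\end{equation}

The identity \eqref{eq:bochner} also shows that energy is damped wherever there is little of it.

\begin{lemma}[Localised energy estimate]\label{lem:local}
There are universal constants $C_0\geq1$ and $\eta\in(0,1)$ with the following properties. Let $v:=|\sfU|$, and let $\chi(t,x)$ be bounded and Lipschitz on $I\times\R^2$ for each compact $I\subset(0,\infty)$. Then, for almost every $t>0$,
\begin{equation}\label{eq:local}
\frac d{dt}\int\chi^2\fe\,dx+\|\chi v\|_{H^1}^2\leq\int\bigl(\chi\partial_t\chi+|\nabla\chi|^2+C_0\chi^2v\bigr)v^2\,dx.
\end{equation}
Moreover, for measurable $\Omega\subset\R^2$,
\begin{equation}\label{eq:absorb}
\int_\Omega\fe\,dx\leq4\eta\quad\Longrightarrow\quad C_0\int_\Omega\chi^2v^3\,dx\leq\tfrac14\|\chi v\|_{H^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:bochner}, write $|\phi|^2=1-2W$ and $\frac12(1+|\phi|^2)=1-W$, and average over the two signs. The parallelogram law and the diamagnetic inequality give
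\[
(\partial_t-\Delta)\fe+|\nabla v|^2+v^2\leq C_0v^3.
\]
Multiply by $\chi^2$ and integrate by parts. Since
\[
\nabla(\chi^2)\cdot\nabla\fe+\chi^2|\nabla v|^2=|\nabla(\chi v)|^2-|\nabla\chi|^2v^2,
\]
we obtain \eqref{eq:local}. For \eqref{eq:absorb}, use $\int_\Omega\chi^2v^3\leq\|v\|_{L^2(\Omega)}\|\chi v\|_{L^4}^2$ and the embedding $H^1\subset L^4$, and take $\eta$ small.
\end{proof}

This $\eta$ is the constant in Theorem \ref{thm:main}.

\subsection{Local conservation laws}

Define the energy flux and the stress tensor by
\[
P_j:=\Re(\overline{\bfD_j\phi}\,\bfD_t\phi)+F_{jk}F_{tk},\qquad
S_{jk}:=\Re(\overline{\bfD_j\phi}\,\bfD_k\phi)+(F^2-\fe)\delta_{jk}.
\]
Note that $|P|\lesssim|\sfU||\sfV|$ and $|S|\lesssim\fe$.

\begin{lemma}[Density-flux identities]\label{lem:flux}
For $t>0$,
\begin{equation}\label{eq:flux}
\partial_t\fe+|\sfV|^2=\partial^jP_j,\qquad P_j=\partial^kS_{jk},\qquad S_{11}+S_{22}=-\sfG_+\sfG_-,
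\end{equation}
and
\begin{equation}\label{eq:vorticity-flux}
\partial_t\omega=\partial_1Y_2-\partial_2Y_1,\qquad Y_k:=2WF_{tk}+2\Im(\overline{\bfD_t\phi}\,\bfD_k\phi).
\end{equation}
\end{lemma}

\begin{proof}
The commutator and Bianchi identities give
\begin{align*}
\partial_t\fe&=\Re(\overline{\bfD^j\phi}\,\bfD_j\bfD_t\phi)-F_{tj}J_j+F_{jk}\partial_jF_{tk}-W\Re(\overline\phi\,\bfD_t\phi)\\
&=\partial^jP_j-\Re\bigl(\overline{(\bfD^j\bfD_j\phi+W\phi)}\,\bfD_t\phi\bigr)-F_{tk}(J_k+\partial^jF_{jk}).
\end{align*}
Similarly, using $F\partial_jF=F_{jk}\partial^\ell F_{\ell k}$,
\begin{align*}
\partial^kS_{jk}&=\Re\bigl(\overline{\bfD_j\phi}\,(\bfD^k\bfD_k\phi+W\phi)\bigr)+\Re\bigl(\overline{\bfD^k\phi}\,[\bfD_k,\bfD_j]\phi\bigr)+F\partial_jF\\
&=\Re\bigl(\overline{\bfD_j\phi}\,(\bfD^k\bfD_k\phi+W\phi)\bigr)+F_{jk}(J_k+\partial^\ell F_{\ell k}).
\end{align*}
Substituting \eqref{eq:AHG} proves the first two identities. The trace of $S$ is $|\bfD\phi|^2+2F^2-2\fe=F^2-W^2=-\sfG_+\sfG_-$. Finally,
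\[
\partial_tJ_k=2\Im(\overline{\bfD_t\phi}\,\bfD_k\phi)-|\phi|^2F_{tk}+\partial_k\Im(\overline\phi\,\bfD_t\phi),
\]
so \eqref{eq:vorticity-flux} follows from \eqref{eq:algebra} and $\partial_tF=\partial_1F_{t2}-\partial_2F_{t1}$.
\end{proof}

\section{Annihilation of antivortices}\label{sec:annihilation}

We now bound the waiting time \eqref{eq:T}. The guide is the formal consequence of \eqref{eq:flux},
\[
\frac d{dt}\int|x|^2\fe\,dx+\int|x|^2|\sfV|^2\,dx+2\int\sfG_+\sfG_-\,dx=0.
\]
We truncate the weight at a radius growing linearly in time, beyond which the energy decays exponentially. We also show that $\sfG_\pm$ are non-negative up to exponentially decaying errors. The space-time integral of $\sfG_+\sfG_-$ is then bounded above, whereas it grows at a definite rate until time $T$.

In Sections \ref{sec:exterior}--\ref{sec:interaction} we assume, after a translation, that
\begin{equation}\label{eq:R}
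R\geq1,\qquad\int_{|x|>R}\fe(0,x)\,dx\leq\eta.
\end{equation}

\subsection{Decay of the exterior energy}\label{sec:exterior}

\begin{lemma}[Exterior decay]\label{lem:exterior}
There is $K=K(E)\geq1$ such that, with $\rho(t):=R+K(1+t)$,
\[
\int_{|x|>\rho(t)}\fe(t,x)\,dx\leq2\eta e^{-t}\qquad\text{for all }t\geq0.
\]
\end{lemma}

\begin{proof}
Choose $\ell=\ell(E)\geq0$ with $Ee^{-2\ell}\leq\eta$, and set
\[
r(t):=R+\ell+\int_0^t\bigl(1+C_0\|\sfU(s)\|_{L^\infty}\bigr)\,ds,\qquad \chi(t,x):=\min\{1,e^{|x|-r(t)}\}.
\]
By \eqref{eq:smooth-U} we have $\|\sfU(s)\|_{L^\infty}\lesssim1+s^{-1/2}$, so $r(t)\leq\rho(t)$ for a suitable $K$. The function $y(t):=\int\chi^2\fe\,dx$ is continuous on $[0,\infty)$, and $y(0)\leq2\eta$ by \eqref{eq:R}.

We apply \eqref{eq:local}. In the region $|x|<r(t)$,
\[
\chi\partial_t\chi+|\nabla\chi|^2+C_0\chi^2v=\chi^2(-r'+1+C_0v)\leq0.
\]
In the region $|x|>r(t)$ we have $\chi=1$, so only the cubic term remains, and \eqref{eq:absorb} applies as long as $y\leq4\eta$. Since $\|\chi v\|_{H^1}^2\geq2y$, we obtain $y'+\frac32y\leq0$ as long as $y\leq4\eta$. By continuity, $y(t)\leq2\eta e^{-t}$ for all $t\geq0$.
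\end{proof}

\subsection{The virial estimate}

By \eqref{eq:smooth-U} and \eqref{eq:phi-infty}, there is $M=M(E)\geq1$ such that $|\phi|^2\leq M$ and $|\sfG_\pm|\leq M$ for $t\geq1$. For $1\leq s\leq t$, let $\cS(t,s)$ be the solution operator on $L^2$ of the linear equation $(\partial_t-\Delta+|\phi|^2)f=0$. Lemma \ref{lem:coercive} and the comparison principle give, respectively,
\begin{equation}\label{eq:propagator}
\|\cS(t,s)\|_{L^2\to L^2}\leq e^{-\kappa(t-s)},\qquad
\cS(t,s)f\geq e^{-M(t-s)}e^{(t-s)\Delta}f\quad\text{for }f\geq0.
\end{equation}
Duhamel's formula for \eqref{eq:G} reads $\sfG_\pm=Z_\pm+Q_\pm$ for $t\geq1$, where
\[
Z_\pm(t):=\cS(t,1)\sfG_\pm(1),\qquad Q_\pm(t):=\int_1^t\cS(t,s)|\psi_\pm(s)|^2\,ds.
\]
Since $\|\sfG_\pm\|_{L^2}\lesssim1$, it follows from \eqref{eq:propagator} that
\begin{equation}\label{eq:ZQ}
Q_\pm\geq0,\qquad\|Z_\pm(t)\|_{L^2}\lesssim e^{-\kappa t},\qquad\|Q_\pm(t)\|_{L^2}\lesssim1.
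\end{equation}

\begin{proposition}[Virial estimate]\label{prop:virial}
There is $C_1=C_1(E)$ such that
\[
\sup_{t\geq1}\int\min\{|x|,\rho(t)\}^2\,\fe(t,x)\,dx+\int_1^\infty\!\!\int Q_+Q_-\,dx\,dt\leq C_1R^2.
\]
\end{proposition}

\begin{proof}
Fix a smooth non-decreasing function $h$ on $[0,\infty)$ which equals $s^2$ on $[0,1]$ and is constant on $[2,\infty)$. Set $w(t,x):=\rho(t)^2h(|x|/\rho(t))$. Then
\[
\min\{|x|,\rho\}^2\leq w\lesssim\rho^2,\qquad|\partial_tw|\lesssim\rho,\qquad|\nabla^{(2)}w|\lesssim1.
\]
In the region $|x|<\rho$ we have $w=|x|^2$, so $\partial_tw$ and $\partial_j\partial_kw-2\delta_{jk}$ vanish there. By \eqref{eq:flux} and Lemma \ref{lem:exterior},
\begin{align*}
\frac d{dt}\int w\fe\,dx&+\int w|\sfV|^2\,dx+2\int\sfG_+\sfG_-\,dx\\
&=\int_{|x|>\rho}\partial_tw\,\fe+(\partial_j\partial_kw-2\delta_{jk})S_{jk}\,dx\lesssim\rho(t)e^{-t}.
\end{align*}
By \eqref{eq:ZQ}, $\|\sfG_+\sfG_--Q_+Q_-\|_{L^1}\lesssim e^{-\kappa t}$. Therefore
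\[
\frac d{dt}\int w\fe\,dx+2\int Q_+Q_-\,dx\lesssim\rho(t)e^{-t}+e^{-\kappa t}.
\]
The integral of the right-hand side over $[1,\infty)$ is $O(R)$, and $\int w\fe\,dx=O(R^2)$ at $t=1$. Integrating in time proves the claim.
\end{proof}

\subsection{Lower bound on the interaction}\label{sec:interaction}

\begin{proposition}[Waiting time, I]\label{prop:T-I}
Under \eqref{eq:R}, we have $T\leq e^{CR}$ with $C=C(E)$. In particular, $T<\infty$ for every finite-energy initial configuration.
\end{proposition}

\begin{proof}
Let $L:=\Lambda R$, where $\Lambda=\Lambda(E)\geq1$ is large. For $s\geq L$ we have $\rho(s)\geq L$. Hence Proposition \ref{prop:virial} and \eqref{eq:ZQ} allow us to fix $\Lambda$ so that, for $s\geq L$,
\[
\int_{|x|>L}|\sfB_\pm(s)|^2\,dx\leq\frac{4C_1}{\Lambda^2}\leq\frac\epsilon2,\qquad
\int|\sfG_\pm Z_\pm|(s)\,dx\leq Ce^{-\kappa\Lambda}\leq\frac\epsilon2.
\]
We may assume $T>2L+1$. For $s<T$, both tension fields are large: by \eqref{eq:bog} and $N\geq0$,
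\[
\|\sfB_-(s)\|_{L^2}^2\geq\|\sfB_+(s)\|_{L^2}^2>2\epsilon.
\]
Since $\sfG_\pm^2\leq MQ_\pm+|\sfG_\pm Z_\pm|$, we deduce for both signs that
\begin{equation}\label{eq:mass}
\int_{|x|\leq L}Q_\pm(s)+|\psi_\pm(s)|^2\,dx\geq\frac\epsilon M\qquad\text{for }L\leq s<T.
\end{equation}

Let $2L+1\leq t<T$. By the definition of $Q_\pm$ and positivity of $\cS$, we have $Q_\pm(t)\geq\cS(t,s)Q_\pm(s)$ for each $s\in[1,t]$, and also $Q_\pm(t)\geq\int_{t-L-1}^{t-L}\cS(t,s)|\psi_\pm(s)|^2\,ds$. Averaging the first inequality in $s$ and adding the second,
\[
2Q_\pm(t)\geq\int_{t-L-1}^{t-L}\cS(t,s)\bigl(Q_\pm(s)+|\psi_\pm(s)|^2\bigr)\,ds.
\]
In this integral $L\leq s<T$ and $L\leq t-s\leq L+1$. In particular, $|x-y|^2/(4(t-s))\leq L$ whenever $|x|,|y|\leq L$. Now \eqref{eq:propagator}, the formula for the heat kernel, and \eqref{eq:mass} give
\[
Q_\pm(t,x)\geq\frac{e^{-M(L+1)-L}}{8\pi(L+1)}\cdot\frac\epsilon M\geq e^{-C_2R}\qquad\text{for }|x|\leq L,
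\]
with $C_2=C_2(E)$. Inserting this into Proposition \ref{prop:virial}, we obtain
\[
(T-2L-1)\,\pi L^2e^{-2C_2R}\leq C_1R^2,
\]
which gives the stated bound.
\end{proof}

\subsection{Below the pair-creation threshold}

When the excess is too small to pay for an antivortex, the spatial extent of the data plays no role.

\begin{proposition}[Waiting time, II]\label{prop:T-II}
If $\cD(0)\leq\epsilon_*<2\pi$, then $T\leq C(E,\epsilon_*)$.
\end{proposition}

\begin{proof}
Otherwise there are flows $(A_n,\phi_n)$ with energy at most $E$, non-negative degree, initial excess at most $\epsilon_*$, and waiting times $T_n>n+1$. By \eqref{eq:energy}, there is $t_n\in[1,n+1]$ at which $\|\sfV\|_{L^2}^2\leq2\pi/n$. The excess at $t_n$ exceeds $\epsilon$, so \eqref{eq:dissipation} gives $3\|\sfG_+(t_n)\|_{L^\infty}\geq\kappa-\pi/(n\epsilon)$. After a translation we may therefore assume that $|\sfG_+(t_n,0)|\geq\kappa/4$ for large $n$.

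Put the configuration at time $t_n$ in the radial gauge, in which
\[
A_j(x)=\int_0^1s\,x^kF_{kj}(sx)\,ds.
\]
By \eqref{eq:smooth-U} and \eqref{eq:phi-infty}, the potentials, and then the scalar fields, are bounded in $C^k_{\mathrm{loc}}$ for every $k$. A subsequence converges in $C^\infty_{\mathrm{loc}}$. The right-hand sides of \eqref{eq:AHG} vanish for the limit, so it is a smooth critical point. By Fatou's lemma it has finite energy and satisfies $\frac12\|\sfB_+\|_{L^2}^2\leq\epsilon_*$.

The limit has $\sfG_+(0)\neq0$, so Theorem \ref{thm:JT} forces $\sfB_-\equiv0$. By \eqref{eq:bog}, $\frac12\|\sfB_+\|_{L^2}^2=-2\pi\deg$ is then a positive integer multiple of $2\pi$. This contradicts $\epsilon_*<2\pi$.
\end{proof}

\section{Convergence of the flow}\label{sec:converge}

In view of Propositions \ref{prop:T-I} and \ref{prop:T-II}, it remains to prove \eqref{eq:main} with the finite time $T$ defined in \eqref{eq:T}. Set
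\[
b(t):=\|\sfB_+(t)\|_{L^2},\qquad\beta(t):=\sum_{n=0}^\infty b(t+n).
\]
The function $b$ is non-increasing and $b(0)\lesssim1$. By \eqref{eq:rough-decay}, $\beta$ is finite and
\begin{equation}\label{eq:beta-rough}
\beta(t)\lesssim e^{-\frac\kappa2(t-T)}\qquad\text{for }t\geq T.
\end{equation}

\subsection{\texorpdfstring{$(H^1\times H^1)$}{(H1 x H1)}-convergence}

\begin{proposition}[Existence of the limit]\label{prop:limit}
There is $(A^\infty,\phi^\infty)\in\cM^N$ such that the difference $(a,u):=(A,\phi)-(A^\infty,\phi^\infty)$ and its norm $X:=\|a\|_{H^1}+\|u\|_{H^1_{A^\infty}}$ satisfy
\begin{equation}\label{eq:X}
X\lesssim\beta+\beta^2,\qquad b\lesssim X+X^2\qquad\text{on }[0,\infty).
\end{equation}
Moreover,
\begin{equation}\label{eq:delta}
\delta(t):=\bigl\||\phi(t)|^2-|\phi^\infty|^2\bigr\|_{L^\infty}+3\|\sfG_+(t)\|_{L^\infty}\lesssim\beta(t-1)\qquad\text{for }t\geq1.
\end{equation}
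\end{proposition}

\begin{proof}
By \eqref{eq:SD}, $|\sfV|\lesssim|\sfD\sfB_+|+|\phi||\sfB_+|$. Hence \eqref{eq:smooth-B} and \eqref{eq:phi-infty} give
\begin{equation}\label{eq:V}
\|\sfV(s+\tau)\|_{L^p}\lesssim\tau^{\frac1p-1}b(s)\qquad(s\geq0,\ 0<\tau\leq1,\ 2\leq p\leq\infty).
\end{equation}
We integrate in $\tau$ and sum over $s=t,t+1,\dots$. The worst singularity is $\tau^{-3/4}$, so
\[
\int_t^\infty\bigl(1+\|\phi\|_{L^\infty}\bigr)\|\sfV\|_{L^2}+\|\sfV\|_{L^4}\,dt'\lesssim\beta(t)\qquad\text{for }t\geq0.
\]
Define $(A^\infty,\phi^\infty):=(A^\ini,\phi^\ini)+\int_0^\infty\sfV\,dt$, so that $(a,u)(t)=-\int_t^\infty\sfV\,dt'$. By \eqref{eq:AHG} we have $\partial^jF_{tj}=\Im(\overline\phi\,\bfD_t\phi)$. Therefore
\begin{equation}\label{eq:low}
\|(a,u)(t)\|_{L^2\cap L^4}+\|\partial^ja_j(t)\|_{L^2}\lesssim\beta(t).
\end{equation}

\emph{The limit is a vortex.} We mark quantities formed from $(A^\infty,\phi^\infty)$ with a superscript $\infty$. By \eqref{eq:low}, $\sfU(t)\to\sfU^\infty$ in distributions as $t\to\infty$. Since $\sfU(t)$ is bounded in $L^2$ and $b(t)\to0$, we get $\sfU^\infty\in L^2$ and $\sfB_+^\infty=0$. The form $a(t)$, its divergence and its curl all lie in $L^2$, so $a(t)\in H^1$. Thus $A^\infty=A^\ini-a(0)$ lies in $H^1_{\mathrm{loc}}\cap L^p$, with the same $p$ as $A^\ini$, and $\nabla\phi^\infty=\bfD^\infty\phi^\infty+iA^\infty\phi^\infty\in L^2_{\mathrm{loc}}$. The limit is therefore a finite-energy configuration with $\sfB_+^\infty=0$. By Section \ref{sec:vortices} it is a vortex, with $|\phi^\infty|\leq1$ and $0\leq F^\infty\leq\frac12$.

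\emph{Derivative bounds.} Subtracting the equation $\sfB^\infty_+=0$ from the definition of $\sfB_+$,
\begin{equation}\label{eq:difference}
\begin{split}
\partial_1a_2-\partial_2a_1&=-\sfG_+-\Re(\overline{\phi^\infty}u)-\tfrac12|u|^2,\\
\bfD^\infty_+u&=\psi_++i(a_1+ia_2)(\phi^\infty+u).
\end{split}
\end{equation}
By \eqref{eq:low} and $b\leq\beta$, both right-hand sides are $O(\beta+\beta^2)$ in $L^2$. On the other hand,
\begin{align*}
\|\nabla a\|_{L^2}^2&=\|\partial^ja_j\|_{L^2}^2+\|\partial_1a_2-\partial_2a_1\|_{L^2}^2,\\
\|\bfD^\infty u\|_{L^2}^2&=\|\bfD_+^\infty u\|_{L^2}^2+\int F^\infty|u|^2\,dx.
\end{align*}
The second identity follows from \eqref{eq:algebra} for compactly supported functions, and extends by cut-offs to $u\in L^2\cap H^1_{\mathrm{loc}}$ with $\bfD_+^\infty u\in L^2$. This proves $X\lesssim\beta+\beta^2$. Solving \eqref{eq:difference} for $\sfG_+$ and $\psi_+$, and using $\|(a,u)\|_{L^4}\lesssim X$, proves $b\lesssim X+X^2$.

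\emph{The degree.} We have $\bfD\phi-\bfD^\infty\phi^\infty=\bfD^\infty u-ia(\phi^\infty+u)$ and $W-W^\infty=-\Re(\overline{\phi^\infty}u)-\frac12|u|^2$. As $X(t)\to0$, it follows that $\sfU(t)\to\sfU^\infty$ in $L^2$. Since $\omega$ is a quadratic form in $\sfU$, the limit has degree $N$.

\emph{The uniform bound.} For $t\geq1$, \eqref{eq:V} with $\tau=1$ and $p=\infty$ gives
\[
\|u(t)\|_{L^\infty}\lesssim\int_{t-1}^\infty b(s)\,ds\leq\beta(t-1).
\]
Together with \eqref{eq:phi-infty} and \eqref{eq:smooth-B}, this proves \eqref{eq:delta}.
\end{proof}

\subsection{The optimal rate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the integral in \eqref{eq:dissipation}, replace $|\phi|^2$ by $|\phi^\infty|^2$ and drop the cubic term. The error is at most $\delta b^2$. Since $\frac12(1+|\phi^\infty|^2)\geq|\phi^\infty|^2$, we may apply the definition of $\mu$ to both $\sfG_+$ and $|\psi_+|$. This gives
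\[
\cD'\leq-2(\mu-\delta)\cD.
\]
By \eqref{eq:beta-rough} and \eqref{eq:delta}, $\int_{T+1}^\infty\delta\,dt\lesssim1$. Gr\"onwall's inequality on $[T+1,\infty)$ and monotonicity of $b$ yield $b(t)\lesssim e^{-\mu(t-T)}b(0)$ for $t\geq T$. As $\kappa\leq\mu\leq1$, summation gives
\[
\beta(t)\lesssim
\begin{cases}
e^{-\mu(t-T)}\,b(0)&\text{if }t\geq T,\\
(1+T-t)\,b(0)&\text{if }0\leq t\leq T.
\end{cases}
\]
Recall that $b(0)\lesssim1$, and note that $(1+s)^2\lesssim e^{\mu s}$ for $s\geq0$. In both cases we conclude that
\[
X(t)\lesssim\beta(t)+\beta(t)^2\lesssim e^{-\mu(t-T)}b(0).
\]
Since $b(0)^2=2\cD(0)$, this is \eqref{eq:main}. The bounds (i) and (ii) are Propositions \ref{prop:T-I} and \ref{prop:T-II}.
\end{proof}

\begin{remark}
For $t\geq T+1$, all derivatives converge at the same rate. Differentiating \eqref{eq:SD} and using Proposition \ref{prop:flow} gives $\|\sfD^{(n)}\sfV(t)\|_{L^2\cap L^\infty}\lesssim_nb(t-1)$. Hence $\|\nabla^{(n)}a(t)\|_{L^2\cap L^\infty}\lesssim_n\beta(t-1)\lesssim1$. Writing $\bfD^\infty=\bfD+ia$, we then get $\|(\bfD^\infty)^{(n)}\partial_t\phi\|_{L^2}\lesssim_nb(t-1)$. Integrating in time,
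\[
\|\nabla^{(n)}a(t)\|_{L^2}^2+\|(\bfD^\infty)^{(n)}u(t)\|_{L^2}^2\lesssim_ne^{-2\mu(t-T)}\cD(0).
\]
\end{remark}

\section{Sharpness}\label{sec:sharp}

In this section $N\geq0$ is fixed and $E=\pi N+2\pi$. Implicit constants are independent of $d$ unless indicated.

\subsection{The examples}

Let $(A',\phi')$ be the radial vortex of degree $N+1$ centred at $x'=(3d,0)$, and let $(A'',\phi'')$ be the radial vortex of degree $-1$ centred at $x''=(-3d,0)$. Thus $\sfB_+'=0$ and $\sfB''_-=0$. Set
\[
(A^d,\phi^d):=(A'+A'',\phi'\phi'').
\]
By Theorem \ref{thm:JT}, $A^d$ is bounded in $L^p$ uniformly in $d$, for each $p>2$. We compute
\[
\bfD^d\phi^d=\phi''\bfD'\phi'+\phi'\bfD''\phi'',\qquad F^d=F'+F'',\qquad W^d=W'+|\phi'|^2W''.
\]
It follows that
\begin{equation}\label{eq:tails}
|\sfU^d(x)|\lesssim e^{-|x-x'|/2}+e^{-|x-x''|/2}.
\end{equation}
In particular, the energy outside the disc $|x|\leq4d$ is at most $\eta$ for large $d$. By \eqref{eq:algebra} and \eqref{eq:tails}, $\int\omega^d=\int F^d=2\pi N$, so the degree is $N$. Using $F'=W'$ and $F''=-W''$, we also find
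\begin{equation}\label{eq:product}
\psi^d_+=\phi'\psi_+'',\qquad\sfG^d_+=\tfrac12(1+|\phi'|^2)\,\sfG_+'',\qquad\sfG''_+=2W''>0.
\end{equation}
Since $|\phi'|<1$, the excess satisfies $\frac12\|\sfB^d_+\|_{L^2}^2<\frac12\|\sfB_+''\|_{L^2}^2=2\pi$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\theta$ equal $1$ for $|x-x''|\leq\sqrt d$, equal $0$ for $|x-x''|\geq d$, and equal $2-2\log|x-x''|/\log d$ in between. Then $\|\nabla\theta\|_{L^2}^2=4\pi/\log d$, and $\int\theta F^d\,dx\to-2\pi$ as $d\to\infty$. Every $(A^*,\phi^*)\in\cM^N$ has $F^*\geq0$. So for large $d$, integration by parts gives
\[
\pi\leq\int\theta(F^*-F^d)\,dx\leq\|\nabla\theta\|_{L^2}\|A^*-A^d\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Choose smooth functions $\sigma$ and $\zeta$ of $x^1$, with values in $[0,1]$ and derivatives bounded by $2$, such that
\begin{align*}
\sigma&=1\ \text{ for }|x^1|\leq d,&\sigma&=0\ \text{ for }|x^1|\geq d+1,\\
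\zeta&=1\ \text{ for }x^1\leq-1,&\zeta&=0\ \text{ for }x^1\geq1.
\end{align*}
By \eqref{eq:algebra}, \eqref{eq:tails} and the decay of $F'$ and $F''$, the flow of $(A^d,\phi^d)$ satisfies
\begin{equation}\label{eq:initial}
\int\sigma\fe(0)\,dx\lesssim e^{-d},\qquad\int\zeta\omega(0)\,dx=-2\pi+O(e^{-d}).
\end{equation}
Let $t_1$ be the largest time in $[0,e^{d/4}]$ such that $\int\sigma\fe\,dx\leq\eta$ on $[0,t_1]$. We work on this interval.

We first show that the middle strip carries very little energy. Let
\[
\chi:=\max\{e^{-|x^1|/2}-e^{-d/2},0\},
\]
which is supported in $|x^1|\leq d$ and satisfies $|\nabla\chi|^2\leq\frac12\chi^2+\frac12e^{-d}$. By Lemma \ref{lem:local}, the function $y:=\int\chi^2\fe\,dx$ obeys $y'+\frac32y\leq y+Ee^{-d}$. With \eqref{eq:initial} this gives $y\lesssim e^{-d}$, and hence
\[
\|\sfU(t)\|_{L^2(|x^1|\leq1)}\lesssim e^{-d/2}.
\]

Consequently, little vorticity crosses the strip. Put
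\[
I(t):=\int_0^t\|\sfV\|_{L^2}^2\,ds=\cD(0)-\cD(t).
\]
Using $\frac12|\sfB_+|^2\geq-\omega$, then \eqref{eq:vorticity-flux} with $|Y|\lesssim|\sfU||\sfV|$, and \eqref{eq:initial}, we obtain
\begin{equation}\label{eq:slow}
\cD(t)\geq-\int\zeta\omega(t)\,dx\geq2\pi-Ce^{-d}-Ce^{-d/2}\bigl(tI(t)\bigr)^{\frac12}.
\end{equation}
Since $\cD(0)<2\pi$, this implies $I\lesssim e^{-d}+e^{-d/2}(tI)^{1/2}$, and so $I(t)\lesssim(1+t)e^{-d}$.

Finally, the first identity in \eqref{eq:flux} gives
\[
\int\sigma\fe(t)\,dx\lesssim e^{-d}+\bigl(tI(t)\bigr)^{\frac12}\lesssim(1+t)e^{-d/2}\lesssim e^{-d/4}.
\]
For large $d$ the left-hand side is thus below $\eta/2$, so $t_1=e^{d/4}$. By \eqref{eq:slow}, $\cD\geq2\pi-Ce^{-d/4}\geq\pi$ on $[0,t_1]$. By \eqref{eq:X}, $X(t_1)\gtrsim1$. Since $\mu\gtrsim1$, the estimate \eqref{eq:main} at time $t_1$ forces $t_1-T\leq O_{N,C}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
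Here constants may depend on $d$. Testing \eqref{eq:G} against $\min\{\sfG_+,0\}$ shows that the $L^2$-norm of this function is non-increasing. By \eqref{eq:product}, $\sfG_+\geq0$ for all time. By continuity, $g:=\sfG_+(t_0)$ is not identically zero for some $t_0\in(0,\frac12]$.

Let $H:=-\Delta+|\phi^\infty|^2$. Then $(\partial_t+H+\delta(t))\sfG_+\geq0$, and $\delta$ is integrable on $[t_0,\infty)$. The comparison principle gives
\[
\sfG_+(t)\geq\exp\Bigl(-\int_{t_0}^\infty\delta\,ds\Bigr)\,e^{-(t-t_0)H}g\geq0.
\]

Suppose $N\geq1$. Then $H=-\Delta+1-2W^\infty$, where $W^\infty$ is positive and decays exponentially. Its essential spectrum is $[1,\infty)$, and testing with a logarithmic cut-off shows that $\mu<1$. Hence $\mu$ is an eigenvalue, with a positive normalised eigenfunction $f$. Therefore
\[
b(t)\geq\langle\sfG_+(t),f\rangle\gtrsim e^{-\mu t}\langle g,f\rangle,\qquad\text{where }\langle g,f\rangle>0.
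\]
If $N=0$, then $H=-\Delta+1$ and $\mu=1$. The heat kernel gives $\sfG_+(t,x)\gtrsim t^{-1}e^{-t}$ for $t\geq1$ and $|x|\leq\sqrt t$, so $b(t)\gtrsim t^{-1/2}e^{-t}$.

In both cases $X$ is bounded in time, so $b\lesssim X$ by \eqref{eq:X}. This proves the claim.
\end{proof}

\subsection{Dependence on the gauge}

We close by showing that the covariant derivative in Corollary \ref{cor:stability} cannot be replaced by the ordinary one without a factor such as the one in \eqref{eq:ordinary}.

\begin{proposition}[Failure of non-covariant stability]\label{prop:gauge}
For each $N$ there are smooth finite-energy configurations $(A_n,\phi_n)$ of degree $N$ such that
\[
\cE[A_n,\phi_n]\to\pi|N|\qquad\text{and}\qquad\inf_{(A^*,\phi^*)\in\cM^N}\|\nabla\phi_n-\nabla\phi^*\|_{L^2}\to\infty.
\]
\end{proposition}

\begin{proof}
Let $(A,\phi^0)$ be the radial vortex of degree $N\geq0$, and let $0<\alpha<1$. Choose a closed unit square $\Omega$ so far from the origin that $(1+\alpha)|\phi^0|>1$ on $\Omega$. Let $\xi$ be a translate of a fixed real bump function, with $\xi=1$ on $\Omega$, and set $\phi:=(1+\alpha\xi)\phi^0$. The configuration $(A,\phi)$ has degree $N$, and
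\[
\psi_+=\alpha\phi^0(\partial_1+i\partial_2)\xi,\qquad\sfG_+=-\bigl(\alpha\xi+\tfrac12\alpha^2\xi^2\bigr)|\phi^0|^2.
\]
Its excess is therefore $O(\alpha^2)$.

Take a real $\chi\in C_c^\infty(\R^2)$ with $\chi=x^1$ on $\Omega$. The configurations $(A+k\,d\chi,e^{ik\chi}\phi)$ all have the same degree and excess. We claim that
\[
\inf_{(A^*,\phi^*)\in\cM^N}\|\nabla(e^{ik\chi}\phi)-\nabla\phi^*\|_{L^2}\to\infty\qquad\text{as }k\to\infty.
\]
If not, then along a subsequence there are vortices $(A^*_k,\phi^*_k)$ for which $g_k:=e^{ik\chi}\phi-\phi_k^*$ has bounded gradient in $L^2$. As $|\phi_k^*|\leq1$, the sequence $g_k$ is bounded in $H^1(\Omega)$, hence precompact in $L^2(\Omega)$. Since $e^{ikx^1}\phi\rightharpoonup0$ in $L^2(\Omega)$, the left-hand side of
\[
\Re\int_\Omega\overline{e^{ikx^1}\phi}\;g_k\,dx\geq\int_\Omega|\phi|^2-|\phi|\,dx>0
\]
tends to zero, a contradiction. The proposition follows by taking $\alpha=1/(n+1)$ and then $k$ large.
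\end{proof}

\begin{thebibliography}{AGMM23}

\bibitem[AGMM23]{AGMM}
A.~Alonso-Izquierdo, W.~Garc\'ia Fuertes, N.~S.~Manton, and J.~Mateos Guilarte.
\emph{Spectral flow of vortex shape modes over the BPS 2-vortex moduli space}.
arXiv:2310.17486.

\bibitem[Bog76]{Bog}
E.~B.~Bogomol'nyi.
\emph{The stability of classical solutions}.
Soviet J. Nuclear Phys. 24 (1976).

\bibitem[BK90]{BK}
L.~Bronsard and R.~V.~Kohn.
\emph{On the slowness of phase boundary motion in one space dimension}.
Comm. Pure Appl. Math. 43 (1990), 983--997.

\bibitem[CJ15]{CJ}
M.~Czubak and R.~L.~Jerrard.
\emph{Topological defects in the abelian Higgs model}.
Discrete Contin. Dyn. Syst. 35 (2015).

\bibitem[Dem12]{Dem}
S.~Demoulini.
\emph{Convergence of the self-dual Ginzburg--Landau gradient flow}.
arXiv:1207.2813.

\bibitem[DS97]{DS}
S.~Demoulini and D.~Stuart.
\emph{Gradient flow of the superconducting Ginzburg--Landau functional on the plane}.
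Comm. Anal. Geom. 5 (1997), 121--198.

\bibitem[GS06]{GS}
S.~Gustafson and I.~M.~Sigal.
\emph{Effective dynamics of magnetic vortices}.
Adv. Math. 199 (2006); arXiv:math/0312438.

\bibitem[Hal23]{Hal}
A.~Halavati.
\emph{Quantitative stability of Yang--Mills--Higgs instantons in two dimensions}.
arXiv:2310.04866.

\bibitem[Has93]{Has}
A.~Hassell.
\emph{The Yang--Mills--Higgs heat flow on $\R^3$}.
J. Funct. Anal. 111 (1993), 431--448.

\bibitem[JT80]{JT}
A.~Jaffe and C.~Taubes.
\emph{Vortices and Monopoles: Structure of Static Gauge Theories}.
Birkh\"auser, 1980.

\bibitem[LO26]{LO}
Y.~Li and G.~Orriols.
\emph{Abelian Higgs vortices near a minimal surface with multiplicity}.
arXiv:2612.13682.

\bibitem[PPS21]{PPS}
D.~Parise, A.~Pigati, and D.~Stern.
\emph{Convergence of the self-dual $U(1)$-Yang--Mills--Higgs energies to the $(n-2)$-area functional}.
arXiv:2103.14615.

\bibitem[Tau80]{Taubes}
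C.~H.~Taubes.
\emph{On the equivalence of the first and second order equations for gauge theories}.
Comm. Math. Phys. 75 (1980), 207--227.

\bibitem[Zha26a]{Zhao}
J.~Zhao.
\emph{Convergence of the self-dual abelian Higgs gradient flow}.
arXiv:2603.24900.

\bibitem[Zha26b]{Zhao2}
J.~Zhao.
\emph{The Cauchy problem for Manton's Chern--Simons--Schr\"odinger equation}.
arXiv:2609.13096.

\end{thebibliography}

\end{document}
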